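# Finite length of generic symmetric modules: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagpal, Snowden and Yu proved that finitely generated $\mathfrak S_\infty$-equivariant modules over $k[x_1,x_2,\dots]/(x_i^{s+1})$ have finite length modulo torsion. We give a short, self-contained proof over any field, based on one identity and one difference operator. It uses no FI-modules, no homological algebra and no noetherianity theorem. We then deduce their other principal results.

## 1. Introduction

Let $k$ be any field, let $s\ge0$, and put
$$A=A_s=k[x_1,x_2,\dots]/(x_i^{s+1}:i\ge1),\qquad \mathfrak S=\bigcup_m\mathfrak S_m .$$
The group $\mathfrak S$ permutes the variables. Write $\mathfrak S(F)$ for the pointwise stabilizer of a finite set $F$ of indices, and $[n]=\{1,\dots,n\}$.

A *module* is an $A$-module with a compatible action of $\mathfrak S$ in which every element is fixed by some $\mathfrak S(F)$. Submodules and finite generation refer to both actions, and $\langle w\rangle$ is the submodule generated by $w$. A module is *torsion* if each finitely generated submodule has nonzero annihilator.

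The *generic category* $\mathrm{Mod}_A^{\rm gen}$ is the Serre quotient of the category $\mathrm{Mod}_A$ of modules by the torsion modules. The quotient functor $M\mapsto\overline M$ is exact, preserves colimits and kills exactly the torsion modules. Every subobject of $\overline M$ comes from a submodule of $M$. These are formal properties of Serre quotients [Gab, Ch. III].

The main theorem of Nagpal, Snowden and Yu is the following [NSY, Theorems 1.1 and 8.1].

**Theorem A.** *The category $\mathrm{Mod}_A^{\rm gen}$ is locally of finite length: if $M$ is a finitely generated module, then $\overline M$ has finite length.*

### Previous proofs

For $s=0$ the theorem concerns smooth representations of $\mathfrak S$, or equivalently generic FI-modules. See Sam and Snowden [SS] in characteristic zero and Djament [Dj] in general. Bojańczyk, Fijalkow, Klin and Moerman [BFKM, §4] gave an elementary proof of this case, using order automorphisms of $\mathbb Q$ and alternating sums that they call *cogs*.

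For $s\ge1$, the only proof I know is that of [NSY, §§2–8]. It constructs a functor from FI-modules to $A$-modules and proves two Ext-vanishing theorems. These show that the induced functor on generic categories is fully faithful, which allows the case $s=0$ to be transported. The proof also relies on Cohen's noetherianity theorem, Nagpal's shift theorem, and the homological characterization of semi-induced FI-modules.

Ganapathy [Gan] recently gave a general finite length criterion and applied it to VI-modules and to a GL-equivariant analogue of Theorem A. Its hypotheses include Ext vanishing, an embedding theorem and local noetherianity.

### What is new

The theorems in this paper are due to [NSY]. The contribution is their proofs.

**Section 2 is a complete proof of Theorem A**, for all $k$ and $s$ at once. It quotes only the formal properties above, and it does not assume the case $s=0$. Its two ingredients are the identity (1) below and the operator
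$$\partial_{ij}=(x_i^s+x_i^{s-1}x_j+\dots+x_j^s)\,\bigl(1-(i\;j)\bigr).$$
This operator is $A$-linear on every module, so one can take differences of basis vectors without disturbing their coefficients.

Sections 3 and 4 are not needed for Theorem A. They deduce the other five theorems in the introduction of [NSY].

Several ideas are borrowed. The modules $Q(V)$ and the reduction to them come from [NSY]; we reprove what we need. The plan of finding a least subobject and describing it by kernels follows [BFKM], and goes back to James's submodule and kernel intersection theorems [J]. The polynomial factor in $\partial_{ij}$ is the Casimir element of the Frobenius algebra $k[x]/(x^{s+1})$, familiar from wreath product algebras [Sav].

## 2. Proof of Theorem A

### Notation

Put $y_i=x_i^s$, so that $x_iy_i=0$. (If $s=0$, then $y_i=1$.) For a finite set $T$, put $y_T=\prod_{t\in T}y_t$. We use two observations.

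**(S)** *If $E$ is a vector space, every nonzero $w\in k[x_t:t\in T]/(x_t^{s+1})\otimes E$ has a monomial multiple $y_T\otimes v$ with $v\neq0$.*

Take a monomial $\mu$ of least degree occurring in $w$, and multiply by $y_T/\mu$.

**(T)** *If an element $w$ of a module is fixed by $\mathfrak S(F)$, and $y_Tw=0$ for some $T$ disjoint from $F$, then $\langle w\rangle$ is torsion.*

Every set $U$ of size $|F|+|T|$ contains an $\mathfrak S(F)$-translate of $T$. So all these $y_U$ kill $w$, and hence they kill $\langle w\rangle$.

Tuples $\mathbf i=(i_1,\dots,i_n)$ always have distinct entries, and we also treat them as sets. Define the module
$$Q_n=\bigoplus_{\mathbf i}A/(x_{i_1},\dots,x_{i_n})\cdot e_{\mathbf i},\qquad \sigma e_{\mathbf i}=e_{\sigma\mathbf i}.$$
The group $\mathfrak S_n$ acts on the right by $e_{\mathbf i}\pi=e_{\mathbf i\circ\pi}$. For a representation $V$ of $\mathfrak S_n$, put
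$$Q(V)=Q_n\otimes_{k\mathfrak S_n}V=\bigoplus_{i_1<\dots<i_n}Ae_{\mathbf i}\otimes V .$$
The second expression shows that $Q(V)$ is exact in $V$.

The module $Q(V)$ has no nonzero torsion submodule. Indeed, for nonzero $f\in A$ and nonzero $w\in Q(V)$, we have $(\sigma f)w\ne0$ once $\sigma f$ and $w$ involve disjoint sets of indices.

Write $e_{\mathbf i}$ as a word $e_{i_1}\cdots e_{i_n}$ in noncommuting letters. For disjoint $n$-tuples $\mathbf i,\mathbf j$, define the *cog*
$$c_{\mathbf i,\mathbf j}=(y_{j_1}e_{i_1}-y_{i_1}e_{j_1})\cdots(y_{j_n}e_{i_n}-y_{i_n}e_{j_n})\in Q_n .$$
The cogs form a single $\mathfrak S$-orbit. Let $C_n\subset Q_n$ be the submodule they generate, and let $C(V)\subset Q(V)$ be the submodule generated by $c_{\mathbf i,\mathbf j}\otimes V$.

### Step 1: the quotient by the cogs

For $J\subset[n]$, let $d_J\colon Q_n\to Q_{n-|J|}$ replace the letter $e_{i_a}$ by the coefficient $y_{i_a}$ for each $a\in J$. This is a map of modules because $x_iy_i=0$. Let
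$$Z_n=\ker\bigl((d_{\{1\}},\dots,d_{\{n\}})\colon Q_n\to Q_{n-1}^{\oplus n}\bigr),$$
where $Q_{-1}=0$. Each $d_J$ with $a\in J$ factors through $d_{\{a\}}$, so it kills $Z_n$.

**Lemma 1.** *We have $\overline{C_n}=\overline{Z_n}$. Hence $\overline{Q_n/C_n}$ embeds in $\overline{Q_{n-1}}^{\,\oplus n}$.*

*Proof.* The map $d_{\{a\}}$ kills the $a$-th factor of a cog, so $C_n\subset Z_n$.

Let $w=\sum f_{\mathbf i}e_{\mathbf i}\in Z_n$. Choose an $n$-tuple $\mathbf j$ that avoids all indices in this expression, including those in the $f_{\mathbf i}$. On words avoiding $\mathbf j$, let $\iota_J$ be the $A$-linear map that inserts $e_{j_a}$ in position $a$ for each $a\in J$. Expanding the cogs gives
$$\sum_{\mathbf i}f_{\mathbf i}\,c_{\mathbf i,\mathbf j}=\sum_{J\subset[n]}(-1)^{|J|}\Bigl(\prod_{a\notin J}y_{j_a}\Bigr)\iota_J(d_Jw)=y_{\mathbf j}\,w,\tag{1}$$
since only $J=\varnothing$ contributes. Thus $y_{\mathbf j}w\in C_n$, and $Z_n/C_n$ is torsion by (T). ∎

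### Step 2: the cogs lie in every nonzero subobject

For $i\ne j$, let $\Delta_{ij}=\sum_{a+b=s}x_i^ax_j^b$, so that $\partial_{ij}=\Delta_{ij}(1-(i\;j))$. We have
$$(x_i-x_j)\Delta_{ij}=x_i^{s+1}-x_j^{s+1}=0 .$$
For every $f\in A$, the difference $f-(i\;j)f$ is divisible by $x_i-x_j$, so $\Delta_{ij}$ kills it. Therefore $\partial_{ij}(fw)=f\,\partial_{ij}w$ in every module.

Clearly $\partial_{ij}$ kills a word containing neither $e_i$ nor $e_j$. In a word containing $e_i$ but not $e_j$, it replaces $e_i$ by
$$\Delta_{ij}(e_i-e_j)=y_je_i-y_ie_j,$$
because $x_t$ kills every word containing $e_t$.

For disjoint $n$-tuples $\mathbf i,\mathbf j$, let $\partial$ be the product of the commuting operators $\partial_{i_aj_a}$. It is $A$-linear, and
$$\partial e_{\mathbf i}=c_{\mathbf i,\mathbf j},\qquad \partial e_{\mathbf u}=0\ \text{ if $\mathbf u$ is disjoint from some pair }\{i_a,j_a\}.\tag{2}$$

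**Lemma 2.** *If $V$ is irreducible, then $L(V):=\overline{C(V)}$ is nonzero and lies in every nonzero subobject of $\overline{Q(V)}$. In particular, it is simple.*

*Proof.* Let $N\subset Q(V)$ be a submodule and let $0\ne w\in N$. Let $F$ be the finite set of indices occurring in $w$. Choose an increasing tuple $\mathbf i$ at which $w$ has a nonzero component, and put $T=F\setminus\mathbf i$. By (S), after multiplying $w$ by a monomial, we may assume that this component is $y_Te_{\mathbf i}\otimes v$ with $v\neq0$.

Choose $\mathbf j$ disjoint from $F$, and put $c=c_{\mathbf i,\mathbf j}$. Every other increasing $n$-tuple in $F$ is disjoint from some pair $\{i_a,j_a\}$. So (2) gives
$$\partial w=y_Tc\otimes v\in N .$$
This element is nonzero, since its $\mathbf i$-component is $y_Ty_{\mathbf j}e_{\mathbf i}\otimes v$. In particular $C(V)\ne0$, so $L(V)\ne0$.

For $\pi\in\mathfrak S_n$, let $\sigma_\pi\in\mathfrak S$ send $i_a\mapsto i_{\pi(a)}$ and $j_a\mapsto j_{\pi(a)}$ and fix all other indices. Then
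$$\sigma_\pi(y_Tc\otimes v)=y_T\,c\pi\otimes v=y_Tc\otimes\pi v.\tag{3}$$
Since $V$ is irreducible, $N$ contains $y_Tc\otimes V$. By (T), the image of $C(V)$ in $Q(V)/N$ is torsion. That is, $L(V)\subset\overline N$. ∎

### Step 3: induction

Let $\ell(M)$ be the length of $\overline M$. An irreducible $V$ is a quotient of $k\mathfrak S_n$, so $Q(V)/C(V)$ is a quotient of $Q_n/C_n$. The two lemmas give
$$\ell(Q(V))\le1+n\,\ell(Q_{n-1}).$$
A composition series of $k\mathfrak S_n$ filters $Q_n$ by at most $n!$ such modules $Q(V)$. Hence
$$\ell(Q_n)\le n!\,\bigl(1+n\,\ell(Q_{n-1})\bigr),$$
and every $\ell(Q_n)$ is finite.

Finally, let $w$ be an element of any module, fixed by $\mathfrak S([n])$. List the $(s+1)^n$ nonzero monomials in $x_1,\dots,x_n$ as $\mu_1,\mu_2,\dots$, in order of nonincreasing degree. The submodules $M_t=\langle\mu_1w,\dots,\mu_tw\rangle$ filter $\langle w\rangle$. The generator $\mu_tw$ of $M_t/M_{t-1}$ is fixed by $\mathfrak S([n])$ and killed by $x_1,\dots,x_n$. So $\sigma e_{(1,\dots,n)}\mapsto\sigma(\mu_tw)$ defines a surjection $Q_n\to M_t/M_{t-1}$, and
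$$\ell(\langle w\rangle)\le(s+1)^n\,\ell(Q_n)<\infty .$$
A finitely generated module is a finite sum of modules $\langle w\rangle$. This proves Theorem A. ∎

## 3. Simples, generators and injectives

From now on we also use standard facts about Brauer characters, and the absolute irreducibility of the irreducible representations of $\mathfrak S_n$ [J]. In characteristic zero, read "ordinary character" for "Brauer character".

Unless stated otherwise, $V$ runs over the irreducible representations of all the $\mathfrak S_n$, and we write $|V|=n$. Let $P_n$ be the free $A$-module on the symbols $e_{\mathbf i}$, and let $P(V)=P_n\otimes_{k\mathfrak S_n}V$. Like $Q(V)$, it has no nonzero torsion submodule.

Write $\mathrm K$ for the Grothendieck group of finitely generated objects, and $\mathrm D^b_{\rm fg}$ for the derived category of complexes with bounded, finitely generated cohomology. The ring $\Lambda=\mathrm K(\mathrm{Mod}_{A_0})$ acts on our Grothendieck groups by tensor product over $k$.

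**Theorem B** ([NSY, Theorems 1.2 and 1.3]).

1. *Both $\overline{Q(V)}$ and $\overline{P(V)}$ have socle $L(V)$. Every simple object of $\mathrm{Mod}_A^{\rm gen}$ is isomorphic to exactly one $L(V)$.*
2. *The $\overline{Q(V)}$ generate $\mathrm D^b_{\rm fg}(\mathrm{Mod}_A^{\rm gen})$ as a triangulated category. Their classes form a $\mathbb Z$-basis of $K=\mathrm K(\mathrm{Mod}_A^{\rm gen})$.*
3. *The classes of the $\overline{P(V)}$ form a $\mathbb Q$-basis of $\mathbb Q\otimes K$. As a $(\mathbb Q\otimes\Lambda)$-module, $\mathbb Q\otimes K$ is free on $[\overline A]$.*
4. *In characteristic zero, the $\overline{P(V)}$ are exactly the indecomposable injectives of $\mathrm{Mod}_A^{\rm gen}$.*

*Proof.* By Lemma 1 and the filtrations of Step 3, every simple object is some $L(V)$, and
$$\text{every composition factor of }\overline{Q(V)}/L(V)\text{ is an }L(W)\text{ with }|W|<|V|.\tag{4}$$

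**Part 1.** Embed $Q(V)$ in $P(V)$ by $e_{\mathbf i}\mapsto y_{\mathbf i}e_{\mathbf i}$. By (S), applied to the set of all indices occurring in it, each nonzero element of $P(V)$ has a nonzero multiple in $Q(V)$. So Lemma 2 holds for $\overline{P(V)}$ too. This identifies both socles.

Suppose $L(V)\cong L(W)$, with $|W|\le|V|$. Since $Q(V)$ and $Q(W)$ have no torsion, an isomorphism is represented by an injective map $\varphi\colon N\to Q(W)$, where $0\neq N\subset C(V)$. The proof of Lemma 2 gives a nonzero element $z=y_Tc\otimes v\in\partial N$. Then $0\ne\varphi(z)\in\partial Q(W)$, so (2) forces $|W|=|V|$.

Up to reordering, a word of this length that is not killed by $\partial$ has its $a$-th index in $\{i_a,j_a\}$ for every $a$. The operator $\partial$ sends such a word to $\pm c$. The variables indexed by $\mathbf i\cup\mathbf j$ kill $c$. Hence
$$\varphi(z)=\sum_\mu\mu c\otimes v_\mu,\qquad v_\mu\in W,$$
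where $\mu$ runs over the nonzero monomials in the other variables. The $\mathbf i$-component shows that this expression is unique.

Like $z$, the element $\varphi(z)$ is fixed by $\mathfrak S(T\cup\mathbf i\cup\mathbf j)$ and killed by $x_t$ for $t\in T$. So only $\mu=y_T$ occurs. By (3), $\varphi$ restricts to a nonzero $\mathfrak S_n$-map $y_Tc\otimes V\to y_Tc\otimes W$. Thus $V\cong W$.

When $W=V$, this restriction is a scalar $\lambda$. Then $\varphi-\lambda$ kills $z$, so it vanishes on the simple object $L(V)$. This also proves $\operatorname{End}L(V)=k$.

**Part 2.** By Theorem A, the $L(V)$ generate the derived category and give a basis of $K$. By (4) and induction on $|V|$, so do the $\overline{Q(V)}$.

**Part 3.** We argue as in [NSY]. Let $n=|V|$, and filter $P(V)$ by the degree of a term $\mu e_{\mathbf i}\otimes v$ in $x_{i_1},\dots,x_{i_n}$. The associated graded module is $Q(B\otimes V)$, where $B=k[x_1,\dots,x_n]/(x_i^{s+1})$ is viewed as a permutation representation of $\mathfrak S_n$.

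The Brauer character of $B$ is $g\mapsto(s+1)^{\operatorname{cyc}(g)}$, where $\operatorname{cyc}$ counts cycles. It never vanishes, so multiplication by $[B]$ is invertible on $\mathbb Q\otimes\mathrm K(k\mathfrak S_n)$. Thus the classes of the $P(V)$ and of the $Q(V)$ with $|V|=n$ are related by an invertible rational matrix.

Part 2 for $s=0$ gives a basis of $\Lambda$. Tensoring its members with $A$ gives the $P(V)$, which proves the last assertion.

**Part 4.** Let $n=|V|$, and let $E$ be an injective hull of $L=L(V)$. By the proof of Part 1, we may assume $\overline{P(V)}\subset E$. We prove equality by counting maps from $\overline{P_m}$.

In characteristic zero, Lemma 1 and the decomposition of $k\mathfrak S_j$ give
$$\overline{Z_j}=\overline{C_j}=\bigoplus_{|W|=j}L(W)^{\oplus\dim W}.$$
Let $N_j\subset Q_m$ be the common kernel of all the maps $d_J\colon Q_m\to Q_t$ with $t<j$. Then $N_0=Q_m$ and $N_{m+1}=0$. The maps $d_J\colon Q_m\to Q_j$ embed $N_j/N_{j+1}$ in $Z_j^{\oplus\binom mj}$. So the multiplicity $[\overline{Q_m}:L]$ is at most $\binom mn\dim V$.

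Using $\operatorname{End}L=k$ and the last filtration in Step 3, we get
$$\dim\operatorname{Hom}(\overline{P_m},E)=[\overline{P_m}:L]\le(s+1)^m\tbinom mn\dim V .$$
The right side is the dimension of the space of elements of $P(V)$ involving only indices in $[m]$. Each nonzero such element is the image of $e_{(1,\dots,m)}$ under a map $P_m\to P(V)$. This map stays nonzero in the generic category, because $P(V)$ has no torsion.

Hence every map $\overline{P_m}\to E$ lands in $\overline{P(V)}$. The images of these maps, over all $m$, sum to $E$, so $E=\overline{P(V)}$. By Theorem A, the indecomposable injectives are exactly the injective hulls of the simple objects. ∎

## 4. The full module category

For $0\le r\le s$, write $Q^r(V)$ for the module $Q(V)$ formed over $A_r$, regarded as an $A_s$-module.

Put $\mathcal M_{-1}=0$. Let $\mathcal M_r$ consist of the modules that become locally of finite length in $\mathrm{Mod}_A/\mathcal M_{r-1}$. The *Krull–Gabriel dimension* is the least $r$ with $\mathcal M_r=\mathrm{Mod}_A$.

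**Theorem C** ([NSY, Theorems 1.4–1.6 and §9]).

1. *$\mathrm{Mod}_A$ has Krull–Gabriel dimension $s$.*
2. *The $Q^r(V)$ with $0\le r\le s$ generate $\mathrm D^b_{\rm fg}(\mathrm{Mod}_A)$.*
3. *Their classes form a $\mathbb Z$-basis of $\mathrm K(\mathrm{Mod}_A)$. The module $\mathbb Q\otimes\mathrm K(\mathrm{Mod}_A)$ is free over $\mathbb Q\otimes\Lambda$ on $[A_0],\dots,[A_s]$.*

Only this section uses noetherianity. Nagel and Römer [NR, §6] proved that finitely generated FI-modules over the FI-algebra $[m]\mapsto k[x_1,\dots,x_m]$ are noetherian. We need the following special case, where $H_m=k[x_1,\dots,x_m]\rtimes\mathfrak S_m$.

**(N)** *Let $P$ be a finite direct sum of modules $P_n$, and let $P[m]$ be the span of the terms with all indices in $[m]$. For each submodule $N\subset P$, there is a finite set $Y$ with $N\cap P[m]=H_mY$ for all large $m$.*

In particular, finitely generated modules are noetherian.

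*Proof of Theorem C.* For $r\ge1$, let $\mathfrak a=(x_i^r:i\ge1)\subset A_r$. By (S), every nonzero $\mathfrak S$-stable ideal of $A_r$ contains a power of $\mathfrak a$. This gives:

**(D)** *A finitely generated torsion $A_r$-module has a finite filtration whose quotients are finitely generated $A_{r-1}$-modules.*

For $r=0$, torsion modules are zero.

**Part 1.** We show by induction that finitely generated $A_r$-modules lie in $\mathcal M_r$. The torsion ones lie in $\mathcal M_{r-1}$ by (D). Theorem A bounds the number of nontorsion steps in any chain of submodules, which completes the induction. Hence $\mathcal M_s=\mathrm{Mod}_A$.

For the lower bound, we claim that $Q^r(U)\notin\mathcal M_{r-1}$ for every nonzero finite-dimensional representation $U$ of any $\mathfrak S_n$. This is clear for $r=0$. For $r\ge1$ and all $j\geq 0$,
$$\mathfrak a^jQ^r(U)/\mathfrak a^{j+1}Q^r(U)\;\cong\;Q^{r-1}\bigl(\operatorname{Ind}_{\mathfrak S_n\times\mathfrak S_j}^{\mathfrak S_{n+j}}(U\boxtimes k)\bigr).$$
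Indeed, the left side is spanned by the terms with exactly $j$ exponents equal to $r$, and the isomorphism matches $x_{t_1}^r\cdots x_{t_j}^re_{\mathbf i}$ with $e_{\mathbf i}e_{t_1}\cdots e_{t_j}$.

By induction, $Q^r(U)$ therefore has infinite length modulo $\mathcal M_{r-2}$. Being noetherian, it is not locally of finite length there. This proves the claim.

**Part 2.** Let $\mathcal X$ be the smallest class of finitely generated modules that contains the $Q^r(V)$ and has the two-out-of-three property for short exact sequences. It suffices to show, by induction on $r$, that $\mathcal X$ contains every finitely generated $A_r$-module $M$.

By (D), it contains the torsion ones. An isomorphism in $\mathrm{Mod}^{\rm gen}_{A_r}$ is represented by a map from a submodule to a quotient, where the discarded pieces, the kernel and the cokernel are all torsion. So membership of $M$ in $\mathcal X$ depends only on $\overline M$.

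It follows that $M\in\mathcal X$ whenever $C(W)\in\mathcal X$ for each composition factor $L(W)$ of $\overline M$. Here $C$ and $L$ are formed over $A_r$. Apply this to $Q^r(V)/C(V)$. By (4) and induction on $|V|$, every $C(V)$ lies in $\mathcal X$. Hence so does every $M$.

**Part 3.** The proof of Part 2 shows that the classes $[Q^r(V)]$ span. To prove independence, we construct an additive invariant.

For a module $M$ with a finite generating set $X$, put $M[m]=H_mX$. This is a finite-dimensional representation of $\mathfrak S_m$, and any two choices of $X$ give the same space for large $m$. If $M=P/N$ and $M'=N'/N$, then (N) gives, for large $m$,
$$M[m]=\frac{P[m]}{N\cap P[m]},\qquad M'[m]=\frac{N'\cap P[m]}{N\cap P[m]},\qquad (M/M')[m]=\frac{P[m]}{N'\cap P[m]}.$$
So a relation in $\mathrm K(\mathrm{Mod}_A)$ gives a relation among the Brauer characters of the $M[m]$ for all large $m$. By the formula for an induced character, the Brauer character of $Q^r(V)[m]$ is
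$$g\longmapsto\sum_{\substack{I\subset[m],\ gI=I\\ |I|=|V|}}\chi_V(g|_I)\,(r+1)^{\operatorname{cyc}(g|_{[m]\setminus I})}.$$

Suppose $\sum a_{r,V}[Q^r(V)]=0$ is a nontrivial relation, and let $n$ be the least $|V|$ that occurs. Choose a prime $q\neq\operatorname{char}k$ larger than every $|V|$ that occurs. Let $h\in\mathfrak S_n$ have order invertible in $k$. Let $g\in\mathfrak S_{n+tq}$ consist of $h$ together with $t$ cycles of length $q$.

Every $g$-stable set of size less than $q$ lies in $[n]$. Evaluating the relation at $g$ therefore gives
$$\sum_{r=0}^s(r+1)^t\sum_{|V|=n}a_{r,V}\,\chi_V(h)=0\qquad\text{for all large }t.$$
By the Vandermonde determinant, each inner sum is zero. Irreducible Brauer characters are linearly independent, so $a_{r,V}=0$ whenever $|V|=n$. This contradicts the choice of $n$.

The assertion about $\mathbb Q\otimes\Lambda$ follows by applying the change of basis in Part 3 of Theorem B to each $A_r$. ∎
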